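\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}
\title{On steady mountain waves: Nonlinear theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\bf Abstract.}
We study the steady flow of a stratified, sheared wind over a ridge of small height $\eps$. For the full compressible Euler equations we construct exact solutions which are undisturbed upstream, carry vertically propagating waves and any number of trapped lee waves, and agree to leading order with the linear solution of Constantin and Weber. They reach the altitude $2H\log(1/\eps)+H\log\log(1/\eps)-O(1)$, where $H$ is the density scale height. We show that this altitude is sharp up to an additive constant, and that no steady flow stays close to the background state in the whole half-plane, however low the ridge is. For the Boussinesq equations we solve the nonlinear problem uniquely in the whole half-plane when there are no trapped modes. When there are, we prove under a sign condition that a small steady train of lee waves is incompatible with Long's hypothesis of no upstream influence.
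\end{quote}

\section{Introduction}

When a stably stratified wind crosses a long ridge, buoyancy makes the displaced air oscillate and a stationary wave pattern forms. One part of it travels upward and grows as the air becomes thinner. If wind and stability vary suitably with height, another part is ducted near the ground and appears as a long train of lee waves.

The linear theory of these waves goes back to Lyra \cite{Lyra} and Scorer \cite{Scorer}. Constantin and Weber \cite{CW} recently made it rigorous. They reduced the linearized compressible equations to a Helmholtz equation in the half-plane and constructed the solution that has no waves upstream. Their starting point is a formal expansion in the height $\eps$ of the ridge, so the question remains whether there are nonlinear flows that this solution approximates.

Much less is known about the nonlinear problem. For special upstream profiles the incompressible equation of Dubreil-Jacotin and Long is linear \cite{Long}, and this case and its layered variants have been studied extensively \cite{MH,Durran}. For the compressible equations there are explicit Gerstner-type solutions \cite{Con,FLL} (see \cite{Pun} for their instability), but they do not allow one to prescribe the ridge and the oncoming wind. For stratified flow in a channel, centre manifold methods are available \cite{Kir,Mielke}. They need a spectral gap, which the half-plane lacks. Recent work on steady compressible water waves \cite{RW} and on steady Boussinesq flows \cite{NPP} also concerns layers of finite depth. Even the assumption that the flow is undisturbed upstream, known as Long's hypothesis, is delicate \cite{Ben}. For uniform stratification, McIntyre \cite{McI} found by a second-order expansion that its validity depends on the presence of a lid. We are not aware of an existence theorem for nonlinear, vertically radiating mountain waves with general upstream profiles.

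We prove three results. The first two concern the compressible system of \cite{CW}, without approximation, for a background that becomes isothermal with uniform wind aloft. Let $H$ be the density scale height there, and put
\begin{equation}\label{eq:S}
S_\eps:=2H\log\frac1\eps+H\log\log\frac1\eps .
\end{equation}
\begin{itemize}
\item Exact steady flows exist up to the altitude $S_\eps-O(1)$. The solution of \cite{CW} approximates them with a relative error that is exponentially small in the distance to $S_\eps$, and their lee waves persist to $x=+\infty$ (Theorem~\ref{thm:ex}).
\item There is a threshold $\delta_0>0$, independent of $\eps$, that is exceeded by the amplitude of every steady flow in the whole half-plane. A flow of size $O(\eps)$ at the ground cannot stay below it beyond the altitude $S_\eps+O(1)$ (Theorem~\ref{thm:non}). No radiation condition is assumed here.
\item In the Boussinesq model, where waves do not grow with height, the half-plane problem has a unique small solution if there are no trapped modes. If there are trapped modes and a sign condition holds, no small steady flow obeying Long's hypothesis carries a lee wave train (Theorem~\ref{thm:long}).
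\end{itemize}
The first term in \eqref{eq:S} is the familiar heuristic breaking level of gravity waves, compare \cite{Lin}. Theorem~\ref{thm:non} shows that nonlinear effects cannot keep the wave small beyond it. We do not prove that the streamlines overturn.

Section~\ref{sec:eq} reduces the Euler equations to a nonlinear Scorer equation, and Section~\ref{sec:lin} collects the linear estimates, which are proved in the appendix. The three theorems occupy Sections~\ref{sec:ex}, \ref{sec:non} and \ref{sec:long}. In all three we control lee waves by the flow force, a classical device \cite{BL}; for nonlocal versions of such identities see \cite{BS}.

\section{The governing equations and their normal form}\label{sec:eq}

In the non-dimensional variables of \cite{CW}, steady flow over the ridge $z=\eps h(x)$, $\eps>0$, is governed by
\begin{equation}\label{eq:euler}
\begin{gathered}
uu_x+wu_z=-p_x/\rho,\qquad uw_x+ww_z=-p_z/\rho-g,\qquad (\rho u)_x+(\rho w)_z=0,\\
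p=\rho T,\qquad uT_x+wT_z=\frac\mu\rho(up_x+wp_z),
\end{gathered}
\end{equation}
with $w=\eps h'u$ on the ground. Here $0<\mu<1$, and we put $\gamma=1/(1-\mu)$. The background state satisfies $p_0'=-g\rho_0$ and $p_0=\rho_0T_0$. We assume:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $u_0,T_0$ are smooth and positive on $[0,\infty)$ and converge exponentially, with all derivatives, to positive constants $U,T_\infty$. Moreover, $u_0^2<\gamma T_0$ and $U^2<4\mu T_\infty$.
\item\label{H2} $h\in L^1(\R)$ is real. The restriction of $\hat h(k)=\int he^{-ikx}\dd x$ to $[0,\infty)$ is smooth and decreases rapidly with all derivatives, and $\hat h\not\equiv0$ on $(0,l)$, with $l$ as in \eqref{eq:lb}.
\end{enumerate}
The inequalities in \ref{H1} say that the wind is subsonic (uniformly, since $4\mu\le\gamma$) and that waves can propagate aloft. Exponential convergence is more than \cite{CW} requires. Assumption \ref{H2} covers $h=1/(1+x^2)$ and every nonzero $h\in C_c^\infty$. It implies that $h$ and its derivatives are $O((1+|x|)^{-2})$. We set $H=T_\infty/g$.

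By a \emph{flow of depth} $S\in(0,\infty]$ we mean a $C^1$ solution of \eqref{eq:euler} with $u,\rho,T>0$ that has the following two properties. Its domain is filled by streamlines $z=s+\eta(x,s)$, $0\le s\le S$, where $\eta\in C^2$, $\eta_s>-1$ and $\eta(x,0)=\eps h(x)$. As $x\to-\infty$, we have $\eta\to0$ and $(u,w,\rho,p)\to(u_0,0,\rho_0,p_0)(s)$, locally uniformly in $s$. The \emph{amplitude} of the flow is $\sup(|\eta|+|\nabla\eta|)$.

With the background evaluated at $s$, the conservation of mass, entropy and energy gives
\begin{equation}\label{eq:cons}
\begin{gathered}
w=u\eta_x,\qquad \rho u(1+\eta_s)=\rho_0u_0,\qquad p=p_0(\rho/\rho_0)^\gamma,\\
\tfrac12(u^2+w^2)+T/\mu+g\eta=\tfrac12u_0^2+T_0/\mu .
\end{gathered}
\end{equation}
Since the wind is subsonic, these relations determine $u,w,\rho/\rho_0,p/p_0$ near the background as smooth functions of $(u_0,T_0,\eta,\nabla\eta)$. A small amplitude thus means that these quantities change little along every streamline. The vertical momentum equation becomes
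\begin{equation}\label{eq:eta}
(\rho_0u_0w)_x+p_s+g\rho(1+\eta_s)=0 .
\end{equation}
Conversely, \eqref{eq:cons} and \eqref{eq:eta} imply \eqref{eq:euler}, because $u>0$.

Equation \eqref{eq:eta} is variational. Indeed, consider
\[
\mathcal L=\frac{\rho_0^2u_0^2(1+\eta_x^2)}{2\rho(1+\eta_s)}+(1+\eta_s)\Big[\rho\Big(\frac{u_0^2}2+\frac{T_0}\mu-g\eta\Big)-\frac{p_0(\rho/\rho_0)^\gamma}{\gamma-1}\Big].
\]
The last relation in \eqref{eq:cons} says that $\mathcal L$ is stationary in $\rho$. After eliminating $\rho$ we therefore have $\mathcal L_{\eta_x}=\rho_0u_0w$, $\mathcal L_{\eta_s}=p$ and $\mathcal L_\eta=-g\rho(1+\eta_s)$.

With $A=(1-u_0^2/(\gamma T_0))^{-1}$, the linear part of \eqref{eq:eta} is
\[
\rho_0u_0^2\eta_{xx}+(\rho_0u_0^2A\eta_s)_s-\Big(g(\rho_0A)'+\frac{g^2\rho_0A}{\gamma T_0}\Big)\eta .
\]
As in \cite{CW} we pass to Liouville's normal form. Let
\[
\zeta=\int_0^sA^{-1/2}\dd s',\qquad \chi=W\eta,\qquad W^2=\frac{\rho_0u_0^2\sqrt A}{(\rho_0u_0^2\sqrt A)(0)} .
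\]
Up to a constant factor and a null Lagrangian, $\mathcal L\dd s$ becomes $(\frac12|\nabla\chi|^2-\frac12F\chi^2+\mathcal R)\dd\zeta$, where $\mathcal R$ is of third order and
\[
F=-\frac{g(\rho_0A)'}{\rho_0u_0^2}-\frac{g^2A}{\gamma T_0u_0^2}-\frac{W_{\zeta\zeta}}W
\]
is the Scorer parameter of \cite{CW}. (The unknown there is the linearization of $u_0(0)\chi_x$.) By \ref{H1}, $F\to l^2$ exponentially, $W\asymp e^{-b\zeta}$ and $b\zeta=s/(2H)+O(1)$, where
\begin{equation}\label{eq:lb}
b=\frac{\sqrt{A(\infty)}}{2H},\qquad l=b\sqrt{\frac{4\mu T_\infty}{U^2}-1}.
\end{equation}
We arrive at the nonlinear Scorer equation
\begin{equation}\label{eq:main}
L\chi:=\Delta\chi+F\chi=\mathcal N(\chi):=\mathcal R_\chi-\operatorname{div}\mathcal R_{\nabla\chi},\qquad \chi(x,0)=\eps h(x).
\end{equation}

We write $[f]_j=[f]_j(x,\zeta)$ for the $C^{j,1/2}$ norm of $f$ on the part of its domain within distance one of $(x,\zeta)$. The function $\mathcal R/W^2$ is smooth in $(\zeta,\chi/W,\nabla\chi/W)$, uniformly in $\zeta$. Hence
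\begin{equation}\label{eq:N}
[\mathcal N(\chi)-\mathcal N(\tilde\chi)]_0\le Ce^{b\zeta}([\chi]_2+[\tilde\chi]_2)\,[\chi-\tilde\chi]_2
\end{equation}
as long as $e^{b\zeta}([\chi]_2+[\tilde\chi]_2)$ is small. Since $\mathcal R$ does not depend on $x$, we also have
\begin{equation}\label{eq:noether}
\mathcal N(\chi)\chi_x=\partial_x\mathcal H(\chi)-\partial_\zeta(\chi_x\mathcal R_{\chi_\zeta}),\qquad \mathcal H(\chi):=\mathcal R-\chi_x\mathcal R_{\chi_x}=O(e^{b\zeta}[\chi]_2^3).
\end{equation}
Throughout, $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\dd\zeta$, and $\vartheta$ is a smooth monotone function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

\section{The linear problem}\label{sec:lin}

\subsection{The radiating solution}
Let $v(\zeta,k)$ and $y(\zeta,k)$ be the solutions of $\varphi''+(F-k^2)\varphi=0$ with initial data $(0,1)$ and $(1,0)$, and let $V(\zeta,\zeta',k)=v(\zeta)y(\zeta')-y(\zeta)v(\zeta')$. We use the following standard consequences of the Volterra integral equations for these solutions (see \cite[Ch.~3]{Mar}). The functions $v,y,V$ are entire in $k$. If $\kappa^2=k^2-l^2$ and $\Real\kappa\ge0$, then
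\begin{equation}\label{eq:ode}
\begin{gathered}
|v|\le C\min(\zeta,|\kappa|^{-1})e^{\zeta\Real\kappa},\qquad |y|\le C(1+\zeta)e^{\zeta\Real\kappa},\\
|V|\le C|\zeta-\zeta'|e^{|\zeta-\zeta'|\Real\kappa}.
\end{gathered}
\end{equation}
There is a Jost solution $J=e^{-\kappa\zeta}\tilde J(\zeta,\kappa)$, where $\tilde J$ is uniformly bounded and analytic in a half-plane $\Real\kappa>-c$, and $\tilde J\to1$ as $\zeta\to\infty$ or $|\kappa|\to\infty$. The zeros of $\tilde J(0,\cdot)$ in $\Real\kappa\ge0$ are simple. They consist of $n\ge0$ positive numbers $\kappa_1,\dots,\kappa_n$ and possibly $0$. The corresponding real, normalized Dirichlet eigenfunctions $\phi_j=O(e^{-\kappa_j\zeta})$ are the \emph{trapped modes}, with wavenumbers $k_j=(l^2+\kappa_j^2)^{1/2}$.

For real $k$ we write $J(\zeta,k)$, choosing $\kappa\ge0$ if $|k|\ge l$ and $\kappa=-i\sgn(k)\sqrt{l^2-k^2}$ if $|k|<l$. This is the boundary value from $\Imag k<0$. With $\zeta_<$ and $\zeta_>$ the smaller and the larger of $\zeta,\zeta'$, the Weyl and Green functions are given by
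\[
\frac{J(\zeta,k)}{J(0,k)}=y+m(k)v,\qquad G(\zeta,\zeta',k)=-\frac{v(\zeta_<,k)J(\zeta_>,k)}{J(0,k)} .
\]
The function $G-\phi_j(\zeta)\phi_j(\zeta')/(k_j^2-k^2)$ is regular at $\pm k_j$. The linear mountain wave is
\begin{equation}\label{eq:lin}
\bar\chi=\frac1{2\pi}\int_\R e^{ikx}\hat h(k)\frac{J(\zeta,k-i0)}{J(0,k-i0)}\dd k,\qquad\bar\eta=\bar\chi/W .
\end{equation}
Its vertical velocity $u_0\bar\eta_x$ is the solution selected in \cite{CW}. Indeed, the kernel there has the Fourier transform $\int v\,(\lambda-l^2+(k-i0)^2)^{-1}$, integrated against the spectral measure, and this is the eigenfunction expansion of the quotient in \eqref{eq:lin}.

\subsection{Solution operators}
Put $\tau=\frac1{100}\min(b,\kappa_1,\dots,\kappa_n)$. Choose real, even $\xi_0,\dots,\xi_n\in C_c^\infty(\R)$ with disjoint supports such that $\xi_0=1$ for $k^2\le l^2+4\tau^2$, $\xi_0=0$ for $k^2\ge l^2+9\tau^2$, and $\xi_j=1$ near $\pm k_j$. Let $\Pi_j$ be the Fourier multiplier in $x$ with symbol $\xi_j$. Sums over $j$ run from $1$ to $n$. We define four operators by their integral kernels in $(\zeta,\zeta')$ after Fourier transformation in $x$:
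\begin{align*}
\mathcal V^+&:\ \xi_0V1_{\zeta'<\zeta},&
\mathcal S&:\ -\xi_0\,v(\zeta_<)y(\zeta_>),\\
\mathcal V^-&:\ -\xi_0V1_{\zeta'>\zeta},&
\mathcal T&:\ (1-\xi_0)G-\sum\xi_j^2\frac{\phi_j(\zeta)\phi_j(\zeta')}{k_j^2-k^2}.
\end{align*}
These kernels are real, even and smooth in $k$, and those of $\mathcal S$ and $\mathcal T$ are symmetric. The functions $\mathcal V^+f,\mathcal Sf,\mathcal Tf$ vanish at $\zeta=0$, and
\begin{equation}\label{eq:right}
L\mathcal V^\pm f=L\mathcal Sf=\Pi_0f,\qquad L\mathcal Tf=f-\Pi_0f-\sum\Pi_j^2\langle f,\phi_j\rangle\phi_j .
\end{equation}

\begin{lemma}\label{lem:op}
Let $\omega>0$ satisfy $\omega(x)\le(1+|x-x'|)^2\omega(x')$. The following statements hold with constants independent of $\omega$ and $Z$, and also with any other H\"older exponent in $(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $[f]_0\le\omega e^{\sigma\zeta}$, then $[\mathcal Af]_2\le C\omega e^{\sigma\zeta}$ for $\mathcal A=\mathcal T$, $|\sigma|\le\tau$, and for $\mathcal A=\mathcal V^\pm$, $\sigma=\pm4\tau$.
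\item If $[f]_0\le\omega$ and $f=0$ for $\zeta\ge Z+1$, then $[\mathcal Sf]_2\le Ce^{8\tau Z}\omega$ for $\zeta\le Z+1$.
\item If $[\varphi]_2=O(e^{-b\zeta})$ and $\varphi(\cdot,0)=0$, then $\varphi=(\mathcal V^-+\mathcal T)L\varphi+\sum\Pi_j^2\langle\varphi,\phi_j\rangle\phi_j$.
\end{enumerate}
\end{lemma}

Let $h_j=-\phi_j'(0)\Pi_jh$, which is a Schwartz function, and let $\bar a_j$ be the solution of $\bar a_j''+k_j^2\bar a_j=h_j$ that vanishes at $-\infty$. Subtracting the poles in \eqref{eq:lin} gives
\begin{equation}\label{eq:split}
\bar\chi=\chi^{\rm r}+\sum(\Pi_j\bar a_j)\phi_j,\qquad \widehat{\chi^{\rm r}}=\hat h\,\mathsf K,\qquad \mathsf K=\frac{J(\zeta,k)}{J(0,k)}+\sum\xi_j^2\frac{\phi_j'(0)\phi_j(\zeta)}{k_j^2-k^2}.
\end{equation}
In general $\chi^{\rm r}$ decays only like $1/x$. The next lemma replaces it by an integrable function and records its dispersive decay, which is the source of the second term in \eqref{eq:S}.

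\begin{lemma}\label{lem:wave}
Let $Z$ be large and $X=e^{\tau Z}$. There is a real function $\chi^0$ with $L\chi^0=-\sum(\Pi_jh_j)\phi_j$ and $\chi^0(\cdot,0)=h$ such that, for $\zeta\le Z+1$,
\[
[\chi^0]_2\le C(1+\zeta)^{-1/2}(1+|x|/X)^{-2},\qquad[\chi^0-\chi^{\rm r}]_2\le CZX^{-1/4}.
\]
\end{lemma}

\section{Existence of nonlinear mountain waves}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Assume \ref{H1} and \ref{H2}. There are $C,\theta>0$ such that for every sufficiently small $\eps$ there is a flow of depth $S_\eps-C$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item (Size.) $|\eta|+|\nabla\eta|\le C\eps e^{s/(2H)}(1+s)^{-1/2}$.
\item (Validity of linear theory.) For $x\le\eps^{-\theta}$,
\[
|\eta-\eps\bar\eta|+|\nabla(\eta-\eps\bar\eta)|\le C\eps e^{s/(2H)}(1+s)^{-1/2}\,e^{-\theta(S_\eps-s)} .
\]
\item (Trapped lee waves.) For all sufficiently large $x$, uniformly,
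\[
\chi=\sum a_j(x)\phi_j(\zeta)+O(\eps^{1+\theta}),
\]
where $a_j''+k_j^2a_j=O(\eps^{1+\theta})$ and
\[
\sum\big(a_j'^2+k_j^2a_j^2\big)=\eps^2\sum\phi_j'(0)^2|\hat h(k_j)|^2+O(\eps^{2+\theta}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item No non-resonance condition is imposed on $k_1,\dots,k_n$ or at the threshold $k=l$.
\item We impose no condition on the top streamline, and the flow is not unique. By (b) it obeys Lyra's radiation condition to leading order. Theorem~\ref{thm:non} shows that there is no small solution on which to impose a condition at $z=\infty$.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We use different inverses of $L$ for the two types of waves. For the lee waves we take the symmetric operator $\mathcal T+\mathcal S$, which conserves their energy. For the radiated wave we take $\mathcal T+\mathcal V^+$, which is bounded uniformly in the depth.

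Fix a small $\delta>0$, and let $Z$ be the large root of $\eps e^{bZ}Z^{-1/2}=\delta$. Then $\zeta=Z$ corresponds to $s=S_\eps+O(1)$. In Steps 1--5 the constants $C$ do not depend on $\delta$ or $\eps$, and $\eps$ is small in terms of $\delta$. We work in the strip $0\le\zeta\le Z+1$ and replace $\mathcal R$ by $\vartheta(\zeta-Z)\mathcal R$. This preserves \eqref{eq:N} and \eqref{eq:noether}, and it does not change the equation for $\zeta\le Z$. Put
\[
X=e^{\tau Z},\qquad\omega(x)=(1+|x|/X)^{-2},\qquad\omega_-(x)=\omega(\min(x,0)).
\]
If $n=0$, only Steps 3 and 6 are needed, with $\chi_1=0$.

\emph{Step 1: The amplitudes.} Let $\mathcal K$ be the set of $q:\R\to\R^n$ with Lipschitz constant at most one and $|q|\le\eps X^{-3}\omega_-$. It is convex, and compact for locally uniform convergence. Let $\mathbf h=(h_j)$ and $K=1+4\|\mathbf h\|_{L^1}+\|\mathbf h\|_{L^\infty}$. For $q\in\mathcal K$ we solve
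\begin{equation}\label{eq:alpha}
\alpha_j'=(ik_j-\nu)\alpha_j+\eps h_j+q_j,\qquad\alpha(-\infty)=0,\qquad\nu=\Big(\frac{|\alpha|}{K\eps}-1\Big)_+ .
\end{equation}
The damping $\nu$ is artificial and will turn out to vanish. We have $|\alpha|'\le-\nu|\alpha|+\eps|\mathbf h|+|q|$, and the equation is linear near $-\infty$. So there is a unique solution, and it satisfies $|\alpha|\le2K\eps$ and $|\alpha|\le C\eps\omega_-^{1/2}$. Put $a_j=\Imag\alpha_j/k_j$ and $\Phi=\sum(\Pi_ja_j)\phi_j$. Then $\Real\alpha_j=a_j'+\nu a_j$, and by the choice of $\tau$,
\[
[\Phi]_2\le C\eps e^{-100\tau\zeta}\omega_-^{1/2},\qquad e^{b\zeta}[\Phi]_2\le X^{-99}\omega_-^{1/2}.
\]

\emph{Step 2: The wave train.} We solve
\[
r_1=(\mathcal T+\mathcal S)f_1,\qquad f_1=\mathcal N(\chi_1),\qquad\chi_1=\Phi+r_1,
\]
in the ball $[r_1]_2\le\eps X^{-90}\omega_-$. There $e^{b\zeta}[r_1]_2\le X^{-89}$, so \eqref{eq:N} gives
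\begin{equation}\label{eq:f1}
[f_1]_0\le C\eps X^{-99}\omega_- .
\end{equation}
By Lemma~\ref{lem:op} the operator $\mathcal T+\mathcal S$ costs a factor $CX^8$. The map therefore preserves the ball and has Lipschitz constant $CX^{-81}$, so it has a unique fixed point.

\emph{Step 3: The radiated wave.} Next we solve
\[
r_2=(\mathcal T+\mathcal V^+)f_2,\qquad f_2=\mathcal N(\chi)-\mathcal N(\chi_1),\qquad\chi=\chi_1+\eps\chi^0+r_2,
\]
in the ball $[r_2]_2\le\eps Z^{-1/2}e^{\tau(\zeta-Z)}\omega$. In the strip, $(1+\zeta)^{-1/2}\le CZ^{-1/2}e^{\tau(Z-\zeta)}$. Hence Lemma~\ref{lem:wave} and the definition of $Z$ give
\[
[\eps\chi^0+r_2]_2\le C\eps Z^{-1/2}e^{-\tau(\zeta-Z)}\omega,\qquad e^{b\zeta}([\chi]_2+[\chi_1]_2)\le C\delta e^{5\tau(\zeta-Z)} .
\]
By \eqref{eq:N},
\begin{equation}\label{eq:f2}
[f_2]_0\le C\delta\eps Z^{-1/2}e^{4\tau(\zeta-Z)}\omega .
\end{equation}
We apply Lemma~\ref{lem:op}(a) with $\sigma=\tau$ to $\mathcal T$ and with $\sigma=4\tau$ to $\mathcal V^+$, noting that $e^{4\tau(\zeta-Z)}\le Ce^{\tau(\zeta-Z)}$ in the strip. The ball is mapped into $C\delta$ times itself, and the same computation gives the Lipschitz constant $C\delta$. For small $\delta$ there is thus a unique fixed point.

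\emph{Step 4: Closing the system.} Put $q^i_j=\Pi_j\langle f_i,\phi_j\rangle$ for $i=1,2$. By \eqref{eq:f1} and \eqref{eq:f2},
\[
|q^1|\le C\eps X^{-99}\omega_-,\qquad|q^2|\le C\eps X^{-4}\omega,
\]
and the derivatives obey the same bounds. So $q\mapsto q^1+q^2$ maps $\mathcal K$ into itself.

This map is continuous. Along a convergent sequence in $\mathcal K$, the solutions $\alpha$ converge locally uniformly, and a subsequence of $(r_1,r_2)$ converges in $C^{2,1/4}_{\rm loc}$. By Lemma~\ref{lem:op} with exponent $1/4$ and weight $1+|x|$, the limits solve the equations of Steps 2 and 3, whose solutions are unique.

The Schauder--Tychonoff theorem now gives a fixed point $q=q^1+q^2$. For it, $\chi(\cdot,0)=\eps h$, and by \eqref{eq:right},
\[
L\chi-\mathcal N(\chi)=\sum\Pi_j\big(a_j''+k_j^2a_j-\eps h_j-q_j\big)\phi_j .
\]
The right-hand side vanishes if $\nu\equiv0$.

\emph{Step 5: The damping vanishes.} We claim that, for every $x_0\in\R$,
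\begin{equation}\label{eq:work}
\Big|\int_{-\infty}^{x_0}a'\cdot q^1\dd x\Big|\le\eps^2X^{-90}.
\end{equation}
Let $\vartheta_0=\vartheta(x-x_0)$. The kernel of $\Pi_j$ is even and rapidly decreasing, and $|a'|\le C\eps$. Up to an error $O(\eps^2X^{-99})$, the integral therefore equals
\[
\int\vartheta_0\langle f_1,\Phi_x\rangle\dd x=\int\vartheta_0\langle\mathcal N(\chi_1),\partial_x\chi_1\rangle\dd x-\int\langle\vartheta_0f_1,\partial_x(\mathcal T+\mathcal S)f_1\rangle\dd x .
\]
Since $\chi_1$ vanishes at the bottom of the strip and $\mathcal R$ at the top, \eqref{eq:noether} shows that the first term is $-\iint\vartheta_0'\mathcal H(\chi_1)=O(Z\eps^2X^{-99})$. In the second term we may replace the last $f_1$ by $(1-\vartheta_0)f_1$, because $\partial_x(\mathcal T+\mathcal S)$ is antisymmetric on $L^2$ of the strip. Lemma~\ref{lem:op} with the weight $(1+(x_0-x)_+)^{-2}$ then bounds this term by $CZX^8(\eps X^{-99})^2$. This proves \eqref{eq:work}.

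From \eqref{eq:alpha} we get
\begin{equation}\label{eq:energy}
\tfrac12(|\alpha|^2)'=\Real\alpha\cdot(\eps\mathbf h+q^2)+a'\cdot q^1-\nu(|\alpha|^2-a\cdot q^1).
\end{equation}
Where $\nu\ne0$ we have $|\alpha|\ge K\eps$, so the last bracket is positive there. Integrating, and using $\|q^2\|_{L^1}\le C\eps X^{-3}$, we find
\[
|\alpha|^2\le4K\eps^2\|\mathbf h\|_{L^1}+C\eps^2X^{-3}<K^2\eps^2 .
\]
Hence $\nu\equiv0$, and $\chi$ solves \eqref{eq:main} for $\zeta\le Z$.

\emph{Step 6: Conclusion.} The bounds above show that $[\chi]_2\le C\eps(1+\zeta)^{-1/2}\omega_-^{1/2}$. So $\eta=\chi/W$ defines a flow, and (a) holds. For $x\le X$, Duhamel's formula gives $[\Pi_j(a_j-\eps\bar a_j)]_2\le C\eps X^{-2}$. Together with \eqref{eq:split} and Lemma~\ref{lem:wave} this yields
\[
[\chi-\eps\bar\chi]_2\le C\eps\big(ZX^{-1/4}+Z^{-1/2}e^{\tau(\zeta-Z)}\big)\le C\eps Z^{-1/2}e^{\tau(\zeta-Z)/5}.
\]
This is (b), since $X\ge\eps^{-\tau/b}$.

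Similarly, $|\alpha_j(X)|=\eps|\phi_j'(0)\hat h(k_j)|+O(\eps X^{-2})$. By \eqref{eq:work} and \eqref{eq:energy}, $|\alpha|^2$ varies by $O(\eps^2X^{-3})$ on $[X,\infty)$. Applying the multiplier $(1-\xi_j)/(k_j^2-k^2)$ to the equation for $a_j$ shows that $a_j-\Pi_ja_j=O(\eps X^{-3})$ there. Since $\eps\chi^0+r_2\to0$ as $x\to\infty$, (c) follows.
\end{proof}

\section{The limiting altitude}\label{sec:non}

\begin{theorem}\label{thm:non}
Assume \ref{H1} and \ref{H2}. There are $\delta_0,C>0$, depending only on the background and on $h$, such that the following holds.
\begin{enumerate}[label=(\alph*)]
\item (No small flow in the half-plane.) For no $\eps>0$ is there a flow of infinite depth with amplitude at most $\delta_0$.
\item (Maximal depth.) For small $\eps$, every flow with amplitude at most $\delta_0$ has depth at most $S_\eps+C$. If $n\ge1$, we assume here that $\sup_x|\eta_s(x,0)|\le\eps\log(1/\eps)$.
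\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item After removing a top layer of fixed thickness, the flows of Theorem~\ref{thm:ex} satisfy the hypotheses of (b). The maximal depth of such flows is therefore $S_\eps+O(1)$.
\item The extra hypothesis in (b) excludes large trapped waves that are fed through the top of the layer rather than by the ridge.
\item The growth of $\bar\eta$ alone does not prove the theorem. The flow is not assumed to be $O(\eps)$ or to decay downstream, so $\mathcal N(\chi)$ may be much larger than the forcing.
\end{itemize}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:non}]
Let the flow cover $0\le\zeta\le Z+3$, where $1\le Z\le\infty$. In the variables $(x,\zeta)$, the function $\eta$ solves a homogeneous linear equation whose coefficients are smooth functions of $(\zeta,\eta,\nabla\eta)$ and whose principal part is within $C\delta_0$ of $\Delta$. Also $\eps\le C\delta_0$. The local $W^{2,4}$ and Schauder estimates \cite[Chs.~6, 9]{GT} give $[\chi]_2\le\delta e^{-b\zeta}$ for $\zeta\le Z+1$, with $\delta=C\delta_0$. In Steps 1--3 the constants do not depend on $\delta$.

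Put $\lambda=b-4\tau$ and $\lambda'=b-\tau$, so that $\lambda<\lambda'<b<2\lambda$. Define $M>0$ and $Y\ge0$ by
\[
M=\sup_{x\in\R,\ \zeta\le Z+1}e^{4\tau\zeta}[\chi]_2=\delta e^{-\lambda Y}.
\]
Then $e^{b\zeta}[\chi]_2\le\delta\min(1,e^{\lambda(\zeta-Y)})$. For $\chi^Z=\vartheta(\zeta-Z)\chi$ we obtain from \eqref{eq:N}
\begin{equation}\label{eq:source}
e^{b\zeta}[L\chi^Z]_0\le C\delta^2\min(1,e^{2\lambda(\zeta-Y)})+C\delta1_{|\zeta-Z|\le2}.
\end{equation}
If $Z=\infty$, then $\chi^Z=\chi$ and all terms containing $Z$ are absent.

\emph{Step 1: Testing with a wave packet.} By \ref{H2} there is $c\in C_c^\infty((0,l))$ with $\int c\hat h\dd k=1$. The function $\Theta=\int c(k)e^{-ikx}v(\zeta,k)\dd k$ solves $L\Theta=0$ and vanishes at $\zeta=0$. Green's formula gives $\iint\Theta L\chi^Z=\eps$. On the support of $c$, $v$ is a combination of $J(\zeta,\pm k)$, so $v=O(1)$ and $v_k=O(1+\zeta)$. Thus
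\[
\|\Theta(\cdot,\zeta)\|_{L^1}\le C\|cv\|_{L^2}^{1/2}\|(cv)_k\|_{L^2}^{1/2}\le C(1+\zeta)^{1/2}.
\]
Since $2\lambda>b$, \eqref{eq:source} yields
\begin{equation}\label{eq:test}
\eps\le C\delta^2(1+Y)^{1/2}e^{-bY}+C\delta Z^{1/2}e^{-bZ}.
\end{equation}
We shall show that, for small $\delta$, the inequality
\begin{equation}\label{eq:contra}
e^{-\lambda(Z-Y)}\le\delta
\end{equation}
is impossible. This proves (a). In case (b) it gives $Y\ge Z-\lambda^{-1}\log(1/\delta)$. Then $\eps\le C_\delta Z^{1/2}e^{-bZ}$ by \eqref{eq:test}, which is the assertion.

\emph{Step 2: Decomposition.} Assume \eqref{eq:contra}. Then \eqref{eq:test} gives
\begin{equation}\label{eq:epsM}
\eps\le C\delta^2e^{-\lambda'Y}=C\delta Me^{-3\tau Y}.
\end{equation}
Let $\varphi=\chi^Z-\eps h\vartheta(\zeta)$. We have $\min(1,e^{2\lambda t})\le\min(e^{\lambda t},e^{\lambda't})$ for all $t$. So \eqref{eq:source}, \eqref{eq:contra} and \eqref{eq:epsM} imply
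\[
[L\varphi]_0\le C\delta Me^{-4\tau\zeta}\min(1,e^{3\tau(\zeta-Y)}).
\]
We apply Lemma~\ref{lem:op}(c), and estimate $\mathcal V^-$ with $\sigma=-4\tau$ and $\mathcal T$ with $\sigma=-\tau$. With $a_j=\Pi_j^2\langle\varphi,\phi_j\rangle$ this gives
\begin{equation}\label{eq:dec}
\chi^Z=\sum a_j\phi_j+r,\qquad[r]_2\le C\delta Me^{-4\tau\zeta}(1+e^{3\tau(\zeta-Y)}).
\end{equation}
The $a_j$ have compact spectrum, so $\|a_j\|_{C^3}\le C\sup|a_j|\le CM$.

\emph{Step 3: The trapped modes.} We claim that $\sup|a_j|\le C\sqrt\delta M$. In case (a), consider the flow force
\[
I(x)=\int_0^\infty\Big(\tfrac12(\chi_x^2-\chi_\zeta^2+F\chi^2)-\mathcal H(\chi)\Big)\dd\zeta .
\]
By \eqref{eq:main} and \eqref{eq:noether}, $I'=\eps h'(\chi_\zeta+\mathcal R_{\chi_\zeta})|_{\zeta=0}$. By dominated convergence, $I(-\infty)=0$. Hence $|I|\le C\eps M\le C\delta M^2$. On the other hand, \eqref{eq:dec} gives $I=\frac12\sum(a_j'^2+k_j^2a_j^2)+O(\delta M^2)$, and the claim follows.

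In case (b), \eqref{eq:dec} and the hypothesis give $|\sum a_j\phi_j'(0)|\le C\eps\log(1/\eps)+C\delta M$. For small $\eps$ we have $\eps\log(1/\eps)\le\delta^2\eps^{\lambda/\lambda'}\le C\delta M$ by \eqref{eq:epsM}. The claim follows because the $a_j$ have disjoint spectra and $\phi_j'(0)\ne0$.

Finally, let $Y_1=Y+\lambda^{-1}\log2$, which is at most $Z-1$ by \eqref{eq:contra}. For $\zeta\le Y_1$, \eqref{eq:dec} and the claim give $e^{4\tau\zeta}[\chi]_2\le C\sqrt\delta M$. For $\zeta\ge Y_1$ we have $e^{4\tau\zeta}[\chi]_2\le\delta e^{-\lambda\zeta}\le M/2$. For small $\delta$ this contradicts the definition of $M$.
\end{proof}

\section{Long's problem in the half-plane}\label{sec:long}

The Boussinesq approximation removes the growth with altitude, so here we can ask for solutions in the whole region $z>\eps h(x)$. Let $(u,w)=(\psi_z,-\psi_x)$ and $\psi_0(z)=\int_0^zu_0$, and let $N$ be the upstream buoyancy frequency. The steady equations reduce to Long's equation \cite{Long}
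\begin{equation}\label{eq:long}
\Delta\psi=u_0'(s)+\frac{N^2(s)}{u_0(s)}(z-s),\quad s=\psi_0^{-1}(\psi),\qquad\psi=0\ \text{ on }z=\eps h(x).
\end{equation}
In terms of $\Psi=\psi-\psi_0(z)$ it reads $\Delta\Psi+F\Psi=\mathcal Q(z,\Psi)=\Gamma(z)\Psi^2+O(\Psi^3)$, where now
\[
F=\frac{N^2}{u_0^2}-\frac{u_0''}{u_0},\qquad\Gamma=\frac{Fu_0'+u_0'''-2(N^2/u_0)'}{2u_0^2}.
\]
We use $L,J,G,\phi_j,\bar\chi$ for this $F$. In place of \ref{H1} and \ref{H2} we assume:
\begin{enumerate}[label=(H3)]
\item\label{H3} $u_0>0$ and $N^2$ are smooth on $\R$ and constant for $z\ge z_1>0$, where $F=l^2>0$. There is no threshold resonance, that is, $J(0,l)\ne0$. Moreover, $h\in C_c^\infty(\R)$.
\end{enumerate}
With $v_0=v(\cdot,0)$, the numbers
\[
\beta_j=\int_0^\infty\Gamma\phi_j^2v_0\dd z
\]
measure the mean flow driven by the trapped modes. We call a classical solution \emph{small} if $|\Psi|\le\delta$. Long's hypothesis consists of two conditions as $x\to-\infty$:
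\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} \emph{no upstream influence}: $\Psi\to0$, locally uniformly in $z$;
\item\label{U2} \emph{no upstream waves}: $|x|^{1/2}w\to0$, uniformly in every sector $z\le C|x|$.
\end{enumerate}
By elliptic estimates, both follow from the decay rate of linear theory,
\begin{equation}\label{eq:rate}
|\Psi|\le\delta/|x|\quad\text{for }x<0 .
\end{equation}

\begin{theorem}\label{thm:long}
Assume \ref{H3}. There is $\delta>0$ such that the following holds for all small $\eps$.
\begin{enumerate}[label=(\alph*)]
\item (Existence and uniqueness.) If $n=0$, there is a small solution satisfying \eqref{eq:rate}. It obeys $|\Psi|\le C\eps(1+z)^{-1/2}$, and $w=\eps u_0(0)\bar\chi_x+O(\eps^2)$ uniformly on the common domain. It is the only small solution that satisfies \ref{U2} and satisfies \ref{U1} at the rate $o(|x|^{-1/2})$.
\item (No lee wave train.) Let $n\ge1$, and let the $\beta_j$ be all positive or all negative. Then every small solution satisfying \ref{U1} and \ref{U2} has
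\[
\lim_{R\to\infty}\frac1R\int_0^R\int_{\eps h(x)}^{z_1}\Psi^2\dd z\dd x=0 .
\]
\item (Nonexistence.) If, in the situation of (b), $\hat h(k_j)\ne0$ for some $j$, then no small solution satisfies \eqref{eq:rate}.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{itemize}
\item For $n=1$ the sign condition is just $\beta_1\ne0$. For a constant wind, $\Gamma=-F'/u_0$. The condition then holds for any $n$ in Scorer's two-layer atmosphere, where $F$ decreases from $l_1^2$ to $l^2$ across a thin layer at an altitude $z_0$ with $\sin(l_1z_0)\ne0$.
\item The mechanism is the $1/x$ tail of the Green kernel, pointed out in \cite{CW}. A lee wave train acts as a source with nonzero mean on a half-line, and the upstream response to such a source diverges logarithmically. This does not conflict with Theorem~\ref{thm:ex}(c), where the second-order mean flow is not required to radiate.
\item We do not know whether (c) remains true with \eqref{eq:rate} replaced by \ref{U1} and \ref{U2}.
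\end{itemize}
\end{remark}

\subsection{A representation formula}
In this section we put $\chi(x,\zeta)=\psi(x,\zeta+\eps h(x)\vartheta(\zeta))-\psi_0(\zeta)$. Then
\begin{equation}\label{eq:flat}
L\chi=f:=\mathcal Q(\zeta,\chi)+\mathcal M(\chi),\qquad\chi(\cdot,0)=0 .
\end{equation}
For small $\chi$, the term $\mathcal Q$ vanishes for $\zeta\ge z_1+1$. The term $\mathcal M$ is supported in a box $[-x_1,x_1]\times[0,1]$. It is a smooth function of $(\chi,\nabla\chi,\nabla^2\chi)$ with derivatives $O(\eps)$, and $\mathcal M(0)=\eps L(hu_0\vartheta)+O(\eps^2)$. By Schauder estimates, small solutions satisfy $[\chi]_2\le C\delta$. We write
\[
a_j=\langle\chi,\phi_j\rangle,\qquad r=\chi-\sum a_j\phi_j,\qquad q=\langle f,v_0\rangle,
\]
so that $a_j''+k_j^2a_j=\langle f,\phi_j\rangle$.

Let $c_0=\Imag m(0+)=l/|J(0,0+)|^2>0$ and $P(x)=x/(\pi(1+x^2))$, so that $\hat P=-i\sgn(k)e^{-|k|}$. The symbol
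\[
G-\sum\frac{\phi_j(\zeta)\phi_j(\zeta')}{k_j^2-k^2}-c_0\hat P(k)v_0(\zeta)v_0(\zeta')
\]
is continuous. It is smooth except for a corner at $0$ and square-root branch points at $\pm l$. By \eqref{eq:ode} and Cauchy's estimates, its $i$-th derivative is $O(|k|^{-1-i})$ at infinity. The associated operator $\mathcal G_1$ therefore has a kernel bounded by
\begin{equation}\label{eq:G1}
C|x|^{-1/2}(1+|x|)^{-1}
\end{equation}
for $\zeta,\zeta'$ in any bounded set. Let $\Sigma=\R\times(0,z_1+2)$ and, for $R\ge1$,
\[
\|f\|_R=\sup_{R'\ge R}(R/R')^{1/2}\|f\|_{L^2(\Sigma\cap\{|x|<R'\})}.
\]
This norm is finite for bounded functions.

\begin{lemma}\label{lem:rep}
For a small solution satisfying \ref{U1} and \ref{U2},
\begin{equation}\label{eq:rep}
r=\mathcal G_1f+B(x)v_0,\qquad B'=c_0P'*q,\qquad B(-\infty)=0 .
\end{equation}
Moreover, \eqref{eq:rep} implies
\begin{equation}\label{eq:rest}
\|r\|_R\le C\|f\|_R+CR^{1/2}\sup_{\Sigma\cap\{x<-R/2\}}|r| .
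\end{equation}
\end{lemma}

\begin{proof}
Let $c\in C_c^\infty$ be supported in an interval that avoids $0,\pm l,\pm k_j$, and let $\Theta=\int c(k)e^{-ikx}J(\zeta,k)\dd k$. The flux $\int(\chi_{x\zeta}\Theta-\chi_x\Theta_\zeta)\dd x$ is independent of $\zeta>z_1+1$. We show that it vanishes by letting $\zeta\to\infty$. If $|k|>l$ on the support of $c$, then $\Theta$ decays exponentially. If $|k|<l$, then $\Theta$ and $\Theta_\zeta$ are bounded in $L^2_x$. By non-stationary phase, they decay faster than any power of $|x|+\zeta$ outside an upstream sector $-C\zeta<x<-\zeta/C$. Inside this sector, $\chi_x$ and $\chi_{x\zeta}$ are $o(\zeta^{-1/2})$ by \ref{U2} and interior estimates. So the flux is zero in both cases.

Replacing $c$ by $c/k$, we get the same result for $\chi$ in place of $\chi_x$. Green's formula now gives $J(0,k)\hat\chi_\zeta(k,0)=-\langle\hat f,J\rangle$ as distributions away from the excluded points. Solving the ordinary differential equation with these initial data yields $\hat\chi=\int G\hat f\dd\zeta'$ there. Hence, for each $\zeta$, the distribution $\partial_x(r-\mathcal G_1f)-c_0(P'*q)v_0$ has finite spectrum. After mollification it is bounded, so it is a trigonometric polynomial. It tends to zero upstream by \ref{U1}, and so it vanishes. Integrating from $-\infty$ gives \eqref{eq:rep}.

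For \eqref{eq:rest}, split $f$ at $|x|=2R$. For the inner part we use that $\mathcal G_1$ and $P*$ are bounded on $L^2$. For the outer part we use \eqref{eq:G1} and $|P'|\le x^{-2}$ on dyadic intervals. This shows that $r$ differs from a constant multiple of $v_0$ by at most $C\|f\|_R$ in $L^2(\Sigma\cap\{|x|<R\})$. Restricting to $-R<x<-R/2$ bounds the constant. Applying the result with every $R'\ge R$ gives \eqref{eq:rest}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:long}}
\emph{Part (a).} The operator with symbol $G$ is $\mathcal Gf=\mathcal G_1f+c_0(P*q)v_0$. By \eqref{eq:G1} and Schauder estimates, $[f]_0\le(1+|x|)^{-2}$ implies $[\mathcal Gf]_2\le C(1+|x|)^{-1}$ on $\Sigma$. Since $\mathcal Q$ is quadratic, $\chi\mapsto\mathcal Gf$ is a contraction on a ball $[\chi]_2\le C\eps(1+|x|)^{-1}$. We extend the fixed point to the half-plane as $\mathcal Gf$.

For $\zeta\ge z_1+2$ and $\zeta'\le z_1+1$, the kernel of $\mathcal G$ is
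\[
-\frac1{2\pi}\int e^{ikx-\kappa\zeta}\frac{v(\zeta',k)}{J(0,k)}\dd k .
\]
The range $|k|>l$ contributes $O(1/\zeta)$, and also $O(1/|x|)$ by an integration by parts. On $(0,l)$ the phase $kx+\zeta\sqrt{l^2-k^2}$ has second derivative at most $-\zeta/l$ and first derivative at most $x$. The range $(-l,0)$ gives the complex conjugate. By van der Corput's lemma (recalled in the appendix), the kernel is $O(\zeta^{-1/2})$, and it is $O(1/|x|)$ for $x<0$. Convolving with $f=O(\eps(1+|x|)^{-2})$ gives $|\chi|\le C\eps(1+\zeta)^{-1/2}$, and $|\chi|\le C\eps/|x|$ for $x<0$. So $\chi$ is a small solution satisfying \eqref{eq:rate}. The same bounds give
\[
\chi=\eps\mathcal GL(hu_0\vartheta)+O(\eps^2)=\eps\big(hu_0\vartheta-u_0(0)\bar\chi\big)+O(\eps^2)
\]
in $C^2$, which yields the expansion of $w$.

Let $d$ be the difference of two solutions in the uniqueness class. By the local $H^2$ estimate near the box, the difference of their sources has norm at most $C(\delta+\eps)\|d\|_R$. Since \eqref{eq:rep} is linear, \eqref{eq:rest} gives $\|d\|_R\le C(\delta+\eps)\|d\|_R+o(1)$ as $R\to\infty$. Thus $d=0$ on $\Sigma$. Above $\Sigma$ it vanishes by analyticity.

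\emph{Part (b).} Put $E_R=\|a\|_R+\|r\|_R$, and let $\sigma_R$ be the supremum of $|a|+|r|$ on $\Sigma\cap\{x<-R/4\}$. By \ref{U1}, $\sigma_R\to0$. It therefore suffices to prove that, for large $R$,
\begin{equation}\label{eq:ER}
E_R^2\le C(\eps+R\sigma_R).
\end{equation}

Take a nonzero $\varrho\ge0$ in $C_c^\infty((-1,-\frac12))$ and put $\varpi=-R\,P'*\varrho(\cdot/R)$. Then $|\varpi|+R|\varpi'|\le C(1+|x|/R)^{-2}$. Since $P'(x)\sim-1/(\pi x^2)$, we also have $\varpi\ge c(1+|x|/R)^{-2}$ for $x\ge-R/4$. By \eqref{eq:rep},
\[
c_0\int q\varpi\dd x=\int B(x)\varrho'(x/R)\dd x .
\]
We estimate $Bv_0=r-\mathcal G_1f$ on $(-R,-R/2)$ by means of \eqref{eq:G1} and
\[
\iint_{|x|<R'}|f|\le C\big(E_R^2R'/R+\eps\big),\qquad R'\ge R .
\]
This gives
\begin{equation}\label{eq:mean}
\Big|\int q\varpi\dd x\Big|\le CR\sigma_R+CR^{-1/2}(E_R^2+\eps).
\end{equation}

On the other hand, expanding $\mathcal Q$ gives
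\[
\int q\varpi\dd x=\sum_{i,j}\langle\Gamma\phi_i\phi_j,v_0\rangle\int a_ia_j\varpi\dd x+O\big(\delta E_R^2+E_R\|r\|_R+\eps\big).
\]
For $i\ne j$ we have $(k_i^2-k_j^2)a_ia_j=(a_ia_j'-a_i'a_j)'+O(\delta\int|f|\dd\zeta)$. Also $\|a'\|_R\le C(E_R+\eps)$ by the equation for $a$. After an integration by parts, the terms with $i\neq j$ are thus $O((\delta+R^{-1})E_R^2+\eps)$. The diagonal coefficients are the $\beta_j$, which have one sign. With \eqref{eq:mean} we obtain
\[
\int_{-R}^R|a|^2\dd x\le C\big((\delta+R^{-1/2})E_R^2+E_R\|r\|_R+\eps+R\sigma_R\big).
\]
The right-hand side divided by $R$ is nonincreasing in $R$, so it also bounds $\|a\|_R^2$. By \eqref{eq:rest}, $\|r\|_R\le C(\delta E_R+\eps+R^{1/2}\sigma_R)$. For small $\delta$ and large $R$, these two bounds give \eqref{eq:ER}.

\emph{Part (c).} Under \eqref{eq:rate} we have $R\sigma_R\le C\delta$. Letting $R\to\infty$ in \eqref{eq:ER} shows that $a$ and $\chi$ have norm at most $C\sqrt\delta$ in $L^2(\Sigma)$. Put $M=\sup_\Sigma|\chi|$. Then $\|\mathcal Q\|_{L^2}\le C\sqrt\delta M$, $q\in L^1$ and $B=c_0P*q$. So \eqref{eq:rep} and elliptic estimates give
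\[
\sup_\Sigma|r|+\|r_x\|_{L^2(\Sigma)}\le C\|f\|_{L^2}\le C(\sqrt\delta M+\eps).
\]
Let $\alpha_j=a_j'+ik_ja_j$. For $|x|\ge x_1$,
\[
\frac{\mathrm d}{\mathrm dx}\Big(\frac12|\alpha|^2-\int_0^\infty\!\!\int_0^{\chi}\mathcal Q(\zeta,t)\dd t\dd\zeta\Big)=-\langle\mathcal Q,r_x\rangle .
\]
The expression in brackets is integrable in $x$. Integrating from $\pm\infty$ therefore gives $|\alpha|\le C\delta^{1/4}(M+\eps)$ for $|x|\ge x_1$. On $[-x_1,x_1]$ the equation $\alpha_j'=ik_j\alpha_j+\langle f,\phi_j\rangle$ changes $|\alpha|$ by at most $C(\eps+\delta M)$. Hence $M\le C\eps+C\delta^{1/4}M$, so $M\le C\eps$ and $|\alpha(\pm x_1)|\le C\delta^{1/4}\eps$. But the same equation and Green's formula give
\[
\big[e^{-ik_jx}\alpha_j\big]_{-x_1}^{x_1}=\eps\iint e^{-ik_jx}\phi_jL(hu_0\vartheta)+O(\delta\eps)=\eps u_0(0)\phi_j'(0)\hat h(k_j)+O(\delta\eps).
\]
If $\hat h(k_j)\ne0$, this is a contradiction for small $\delta$. \qed

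\appendix
\section{Proofs of Lemmas~\ref{lem:op} and \ref{lem:wave}}

We use van der Corput's lemma \cite[Ch.~VIII]{Stein} in the following form. For a real phase $\varphi$ on an interval, $|\int e^{i\varphi}a|\le C\Lambda^{-1/2}\|a\|_{BV}$ if $|\varphi''|\ge\Lambda$. If instead $\varphi'$ is monotone and $|\varphi'|\ge\Lambda$, then $|\int e^{i\varphi}a|\le C\Lambda^{-1}\|a\|_{BV}$.

\begin{proof}[Proof of Lemma~\ref{lem:op}]
Let $Q_\Lambda$ be the multiplier with symbol $1-\vartheta(|k|/\Lambda-1)$, and let $L_0=\Delta-(1+\tau)^2$. The Dirichlet Green function of $L_0$ decays at the rate $1+\tau$. By Schauder estimates, $L_0^{-1}$ therefore has the mapping property in (a) for $|\sigma|\le\tau$. Moreover, $[\varphi]_2\le\omega e^{\sigma\zeta}$ implies $[Q_\Lambda\varphi]_0\le C\Lambda^{-1}\omega e^{\sigma\zeta}$. Since $Q_\Lambda Q_{2\Lambda}=Q_{2\Lambda}$, for a fixed large $\Lambda$ we have
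\[
\mathcal TQ_{2\Lambda}=L_0^{-1}\big(1+(F+(1+\tau)^2)Q_\Lambda L_0^{-1}\big)^{-1}Q_{2\Lambda},
\]
where the inverse is a convergent Neumann series. So this part of $\mathcal T$ satisfies (a).

The remaining symbols have compact support in $k$. On a small complex neighbourhood of the support of $\xi_0$ we have $\Real\kappa\le3.4\tau$. On a small complex neighbourhood of a bounded part of the support of $1-\xi_0$ we have $\Real\kappa\ge1.5\tau$. There $|G|\le Ce^{-1.5\tau|\zeta-\zeta'|}$ away from the poles, by \eqref{eq:ode}. By the maximum principle, the same bound holds near $\pm k_j$ once the pole is subtracted. Cauchy's estimates and four integrations by parts in $k$ now bound the kernels of $\mathcal V^\pm$, $\mathcal S$ and $\mathcal T(1-Q_{2\Lambda})$ by $C(1+|x|)^{-4}$ times
\[
e^{3.5\tau|\zeta-\zeta'|}1_{\pm(\zeta-\zeta')>0},\qquad e^{3.5\tau(\zeta+\zeta')},\qquad e^{-1.5\tau|\zeta-\zeta'|},
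\]
respectively. The $x$-derivatives of the kernels obey the same bounds. This gives (a) and (b) for the functions and their $x$-derivatives. The $\zeta$-derivatives are then controlled by \eqref{eq:right}.

For compactly supported $\varphi$, (c) follows by Fourier transformation, since $\langle\widehat{L\varphi},\phi_j\rangle=(k_j^2-k^2)\langle\hat\varphi,\phi_j\rangle$. The general case follows by cutting off $\varphi$ and using (a) with $\omega=1+|x|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wave}]
By Schauder estimates it suffices to bound the functions themselves for $\zeta\le Z+3$. For $|k|>l$ we have $|\mathsf K|\le C(1+\kappa^{-1})e^{-\min(\kappa,\tau)\zeta}$ and $k\dd k=\kappa\dd\kappa$. This range therefore contributes $O((1+\zeta)^{-1})$ to $\chi^{\rm r}$. On $(0,l)$ we substitute $k=l\sin t$. The Jacobian cancels the possible zero of $J(0,\cdot)$ at $k=l$, so the amplitude is smooth on $[0,\pi/2]$, uniformly in $\zeta$. The phase $\varphi=l(x\sin t+\zeta\cos t)$ satisfies $\varphi'^2+\varphi''^2\ge l^2\zeta^2$. The range $(-l,0)$ gives the complex conjugate. Van der Corput's lemma thus yields $|\chi^{\rm r}|\le C(1+\zeta)^{-1/2}$.

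Let $d=X^{-1/2}$. Let $\varrho$ be an even cutoff at scale $d$, equal to $1$ within distance $d$ of $\{0,\pm l\}$ and to $0$ beyond distance $2d$. Define
\[
\widehat{\chi^0}=\hat h\,(\mathsf K-\varrho\,mv).
\]
The subtracted term is real in physical space, is annihilated by $L$, and vanishes at $\zeta=0$. So $\chi^0$ solves the same boundary value problem as $\chi^{\rm r}$. On the support of $\varrho$ we have $|m|\le C/|\kappa|$ and $|v|\le CZ$. Hence $|\chi^0-\chi^{\rm r}|\le CZd^{1/2}=CZX^{-1/4}$. This also proves the bound on $\chi^0$ for $|x|\le X$.

Near $\{0,\pm l\}$ we have $\mathsf K-\varrho mv=y+(1-\varrho)mv$, so this symbol is smooth on $\R$. By Cauchy's estimates on discs of radius $d/2$, its first two derivatives are $O(Zd^{-5/2})=O(d^{-3})$. Since $\hat h$ is continuous and smooth on either side of $0$, two integrations by parts give $|\chi^0|\le CX^{3/2}x^{-2}$. For $|x|\ge X$ this is at most $C(1+\zeta)^{-1/2}(1+|x|/X)^{-2}$.
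\end{proof}

\end{document}
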